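\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\epsilon}
\renewcommand{\d}{\delta}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\rr}{\mathrm{rr}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\completion}[2]{\overline{#1}{}^{#2}}

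\title[The ranks of tracially complete C*-algebras]{The Global Glimm Property and the ranks of tracially complete C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every tracially complete C$^*$-algebra with the Global Glimm Property is shown to have real rank zero and stable rank one. In type II$_1$ this hypothesis is also necessary. Neither factoriality nor CPoU is assumed. For an arbitrary tracially complete C$^*$-algebra, we prove that the two ranks are either both infinite or are given by explicit formulas involving only the finite-dimensional representations. In particular, real rank zero implies stable rank one throughout this class.
\end{abstract}

\maketitle

\section*{Introduction}

Rieffel's stable rank (\cite{Rieffel}) and Brown and Pedersen's real rank (\cite{BP91}) measure the dimension of a unital C$^*$-algebra by asking how long a tuple, or a self-adjoint tuple, has to be before it can always be perturbed to a left invertible one. A finite von Neumann algebra has the least possible values, stable rank one and real rank zero. For $C(Y,M_n)$, on the other hand, both ranks grow like $\dim(Y)/n$.

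The tracially complete C$^*$-algebras of \cite{TC} include both the tracial von Neumann algebras and the algebras $C(Y,M_n)$, as well as Ozawa's W$^*$-bundles (\cite{Oz13}). Such an algebra $\M$ comes with a compact convex set of traces $X$, and its unit ball is complete for the norm $\|a\|_{2,X}=\sup_{\tau\in X}\tau(a^*a)^{1/2}$. Evington and Tikuisis proved in \cite{ET} that $\M$ has real rank zero and stable rank one when $(\M,X)$ is factorial and has complemented partitions of unity (CPoU).

Further sufficient conditions have since been found. Fu obtained the same conclusion for uniform tracial completions of separable nuclear C$^*$-algebras with $m$-almost divisible Cuntz semigroup, by verifying property $\Gamma$ and applying \cite{ET} (\cite[Corollary 8.4]{Fu26}; see also \cite{Fu25,Vaccaro}). Jekel, Ryder and White went beyond CPoU by treating selfless W$^*$-bundles, which include all locally trivial bundles of II$_1$ factors (\cite{JRW}). The combination of real rank zero with the classification of projections by traces is singled out in \cite{Regular} under the name \emph{regularity}. An example of Toms shows that regularity can fail in type II$_1$ (\cite{Toms}).

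Our first theorem replaces CPoU by a condition that is both necessary and sufficient in type II$_1$. The \emph{Global Glimm Property} asks that hereditary subalgebras contain almost full square-zero elements (see Section~\ref{subsec:GGP}). It involves no central sequences, no comparison and no uniform constants, and it follows from $m$-almost divisibility for any $m$.

\begin{introthm}\label{thm:A}
Let $(\M,X)$ be a tracially complete C$^*$-algebra. If $\M$ has the Global Glimm Property, then $\M$ has real rank zero and stable rank one. More precisely, the following are equivalent:
\begin{enumerate}
\item $\M$ has the Global Glimm Property;
\item $(\M,X)$ is type II$_1$, and $\M$ has finite real rank or finite stable rank;
\item $(\M,X)$ is type II$_1$, and $\M$ has real rank zero and stable rank one;
\item $\M$ is pure.
\end{enumerate}
\end{introthm}

The proof studies the largest dimension, over all $\tau\in X$, of the kernel of $\pi_\tau(b)$. This is an upper semicontinuous function of $b$, so it is continuous at a generic $b$. We show that it vanishes generically, since a square-zero element placed in the approximate kernel of $b$ would make the kernel shrink by a definite amount. For this to work, the square-zero element has to be full with a constant that is independent of the size of the perturbation. The Global Glimm Property does not supply such a constant. We extract one, near any given closed face of $X$, from the Baire category theorem for the uniform $2$-norm. Baire category arguments also play a central role in \cite{JRW}, where they are combined with asymptotic freeness.

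Our second theorem has no hypotheses, and it covers all values of the two ranks. We write $\Prim_n(\M)$ for the space of kernels of $n$-dimensional irreducible representations. By its dimension we mean the supremum of the covering dimensions of its compact subsets, taken to be $0$ if the space is empty.

\begin{introthm}\label{thm:B}
Let $(\M,X)$ be a tracially complete C$^*$-algebra, and let $d_n$ be the dimension of $\Prim_n(\M)$. Either $\rr(\M)=\sr(\M)=\infty$, or both ranks are finite and
\[
\rr(\M)=\sup_{n\in\N}\left\lceil\frac{d_n}{2n-1}\right\rceil,\qquad
\sr(\M)=\sup_{n\in\N}\left\lceil\frac{2n-1+d_n}{2n}\right\rceil. \tag{$*$}\label{eq:formula}
\]
Consequently $\sr(\M)-1\leq\rr(\M)\leq 2\,\sr(\M)-1$, and every pair of values allowed by these inequalities occurs. In particular, real rank zero implies stable rank one.
\end{introthm}

The expressions in \eqref{eq:formula} are those found by Brown for C$^*$-algebras whose irreducible representations are all finite-dimensional (\cite{Brown}). The content of Theorem~\ref{thm:B} is that the remaining representations contribute either nothing or infinity.

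Along the way, we show that both ranks of $\M$ always agree with those of the tracial ultrapower $\M^\omega$ (Theorem~\ref{thm:transfer}). Under CPoU, the ultrapower has real rank zero and stable rank one by \cite[Section 7]{TC}, so this recovers \cite[Theorems A and B]{ET} in all types. For real rank zero, a passage of this kind from the uniform $2$-norm to the operator norm is used by Elliott and Niu for commutative completions (\cite[Section 8]{EN}).

In two general situations, the formulas can be read off from the trace simplex without any prior knowledge of the ranks of the completion.

\begin{introthm}\label{thm:C}
Let $A$ be a unital C$^*$-algebra, let $X$ be a non-empty closed face of $T(A)$, and let $\M=\completion{A}{X}$. Suppose that
\begin{enumerate}
\item $A$ has finite real rank or finite stable rank, or
\item $\partial_eX$ is a countable union of finite-dimensional compact sets.
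\end{enumerate}
Then \eqref{eq:formula} holds, with $d_n$ the dimension of $\{\tau\in X:\pi_\tau(A)''\cong M_n\}$. In particular, if $A$ also has no finite-dimensional representations, then $\M$ has real rank zero and stable rank one.
\end{introthm}

No nuclearity, simplicity or separability is required here, and the fibres need not have property $\Gamma$. Finally, the results on traces and projections that were obtained from CPoU in \cite{TC,Ev25,ET} persist in the generality of Theorem~\ref{thm:A}.

\begin{introthm}\label{thm:D}
Let $(\M,X)$ be a factorial tracially complete C$^*$-algebra satisfying the conditions of Theorem~\ref{thm:A}. Then evaluation on $X$ is an order isomorphism $V(\M)\cong\Aff(X,\R_0^+)$, and $T(\M)=X$.
\end{introthm}

Thus a factorial tracially complete C$^*$-algebra with the Global Glimm Property is regular. It is essential to divide all hereditary subalgebras and not just the unit: Example~\ref{ex:infinite} gives a factorial tracially complete C$^*$-algebra with infinite ranks that contains the CAR algebra unitally. We leave open whether the Global Glimm Property in Theorem~\ref{thm:A} can be weakened to nowhere scatteredness, that is, to the absence of non-zero elementary ideal-quotients.

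\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Let $A$ be a unital C$^*$-algebra. Its positive contractions are denoted by $A_{+,1}$ and its tracial states by $T(A)$, and $\her(a)=\overline{aAa}$ for $a\in A_+$. The Murray--von Neumann semigroup is denoted by $V(A)$. Traces are extended normally to $A^{**}$. For $\tau\in T(A)$ we put $N_\tau=\pi_\tau(A)''$, and we omit $\pi_\tau$ when computing in $N_\tau$.

We use the following standard facts about a continuous non-decreasing function $\phi$ on $[0,\infty)$ with $\phi(0)=0$. The map $a\mapsto\tau(\phi(a))$ is order preserving on $A_+$, and $\tau(\phi(x^*x))=\tau(\phi(xx^*))$. If $\phi$ is $L$-Lipschitz, then $|\tau(\phi(a))-\tau(\phi(b))|\leq L\|a-b\|_{2,\tau}$, where $\|x\|_{2,\tau}=\tau(x^*x)^{1/2}$.

A property is \emph{generic} if it holds on a dense $G_\delta$ set for the operator norm. A bounded upper semicontinuous function on a Banach space is continuous at a generic point.

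\subsection{Real and stable rank}
For $b=(b_1,\dots,b_n)\in A^n$, put $|b|=(\sum_ib_i^*b_i)^{1/2}$, and call $b$ \emph{unimodular} if $|b|$ is invertible. Distances between tuples are measured by the maximum over the entries. One has $\sr(A)\leq n$ if and only if unimodular tuples are dense in $A^n$, and $\rr(A)<n$ if and only if they are dense in $A_{sa}^n$. Neither rank increases under quotients, and $\rr(A)\leq2\,\sr(A)-1$ by \cite[Proposition 1.2]{BP91}.

\subsection{Tracially complete C*-algebras}
Let $\M$ be a unital C$^*$-algebra and let $X\subseteq T(\M)$ be non-empty, compact and convex. Following \cite[Definition 3.4]{TC}, the pair $(\M,X)$ is \emph{tracially complete} if $\|\cdot\|_{2,X}$ is a norm in which the operator norm unit ball is complete. The set $\M_{+,1}$ is then complete too. The pair is \emph{factorial} if $X$ is a face of $T(\M)$, and \emph{type II$_1$} if $N_\tau$ is type II$_1$ for each $\tau\in X$. These notions pass to matrix amplifications.

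For a non-empty compact convex set $X\subseteq T(A)$, the completion $\completion{A}{X}$ consists of the bounded $\|\cdot\|_{2,X}$-Cauchy sequences in $A$ modulo the null sequences. It is tracially complete with respect to $X$, and factorial if $X$ is a face of $T(A)$ (\cite[Section 3.3]{TC}). The ultrapower $\M^\omega$ is the quotient of $\ell^\infty(\M)$ by the sequences that are $\|\cdot\|_{2,X}$-null along a free ultrafilter $\omega$.

Factoriality places no restriction on the underlying C$^*$-algebra.

\begin{lemma}\label{lem:face}
If $(\M,X)$ is tracially complete, then so is $(\M,F)$ for some closed face $F$ of $T(\M)$ containing $X$.
\end{lemma}
\begin{proof}
Call a compact convex set $Y$ with $X\subseteq Y\subseteq T(\M)$ admissible if $(\M,Y)$ is tracially complete. Let $S$ be the set of tracial states dominated by a multiple of a member of some admissible set. Let $F$ be the closed convex hull of $S$. It contains every admissible set.

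A $\|\cdot\|_{2,F}$-Cauchy sequence of contractions $(x_n)$ converges in $\|\cdot\|_{2,Y}$ for every admissible $Y$, necessarily to its $\|\cdot\|_{2,X}$-limit $x$. Hence $\|x_n-x\|_{2,\tau}\leq\sup_{m\geq n}\|x_n-x_m\|_{2,F}$ for all $\tau\in S$, and therefore for all $\tau\in F$. So $F$ is admissible. Every tracial state dominated by a multiple of a member of $F$ now lies in $S\subseteq F$, so $F$ is a face.
\end{proof}

\subsection{Rank and nullity}
For $x\in A^{**}$, let $\rk_\tau(x)$ be the trace of the support projection of $|x|$. This is subadditive, and
\[
\rk_\tau(x^*)=\rk_\tau(x),\qquad \rk_\tau(xy)\leq\min(\rk_\tau(x),\rk_\tau(y)).
\]
For $b\in A^n$ and a non-empty compact set $U\subseteq T(A)$, define
\begin{equation}
\nu_\tau(b)=1-\rk_\tau(|b|),\qquad \kappa_U(b)=\max_{\tau\in U}\nu_\tau(b).
\end{equation}
Since $\nu_\tau(b)$ is the trace of the joint kernel of the $b_i$, we have $\nu_\tau(b)\leq\nu_\tau(b_i)$ and $\nu_\tau(b+d)\leq\nu_\tau(b)+\sum_i\rk_\tau(d_i)$.

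For a closed set $F\subseteq\R$, the map $(x,\tau)\mapsto\tau(\chi_F(x))$ is upper semicontinuous on $A_{sa}\times T(A)$ and affine in $\tau$. The same therefore holds for $(b,\tau)\mapsto\nu_\tau(b)$, and $\kappa_U$ is upper semicontinuous. If $U$ is convex, then the maximum defining $\kappa_U(b)$ is attained on a closed face of $U$, and hence at an extreme point.

\subsection{Finite-dimensional representations}
Let $I_k\subseteq A$ be the intersection of the kernels of all representations of dimension at most $k$. It is the closed ideal generated by the values of the standard polynomial of degree $2k$. So if $A$ has no non-zero finite-dimensional representations, then the same is true of some separable C$^*$-subalgebra containing $1_A$.

Let $X$ be a non-empty closed face of $T(A)$. Put $\partial_nX=\{\tau\in X:N_\tau\cong M_n\}$ and let $d_n$ be its dimension. We denote the two suprema in \eqref{eq:formula} by $R(X)$ and $S(X)$, respectively. The map $\tau\mapsto\ker\pi_\tau$ is a homeomorphism from $\partial_nT(A)$ onto $\Prim_n(A)$; see \cite[Section 3.6]{Dixmier}. We use \cite[Theorem 3.9]{Brown}: if all irreducible representations of $A$ are finite-dimensional, then $\rr(A)=R(T(A))$ and $\sr(A)=S(T(A))$.

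\begin{lemma}\label{lem:subhom}
Let $X$ be a non-empty closed face of $T(A)$, and let $A_k$ be the image of $A$ under the direct sum of the $\pi_\tau$ with $\tau\in\partial_1X\cup\dots\cup\partial_kX$. Then $A_k$ is a quotient of $\completion{A}{X}$, and
\[
\sup_k\rr(A_k)=R(X),\qquad \sup_k\sr(A_k)=S(X).
\]
Here the zero algebra is given real rank zero and stable rank one.
\end{lemma}
\begin{proof}
The image of $a\in A_+$ in $A_k$ has norm at most $k\max_{\tau\in X}\tau(a)$. So the quotient map is continuous from $\|\cdot\|_{2,X}$ to the operator norm, and it extends to $\completion{A}{X}$. By the same estimate and the Hahn--Banach theorem, a tracial state on $A$ that factors through $A_k$ is dominated by $k\tau$ for some $\tau\in X$, and so lies in the face $X$. Hence $\Prim_n(A_k)\cong\partial_nX$ for $n\leq k$. As $A_k$ is $k$-subhomogeneous, Brown's theorem applies.
\end{proof}

\subsection{The Global Glimm Property and pureness}\label{subsec:GGP}
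A C$^*$-algebra $A$ has the \emph{Global Glimm Property} if, for each $a\in A_+$ and $\e>0$, there is $x\in\her(a)$ such that $x^2=0$ and $(a-\e)_+$ lies in the closed ideal generated by $x$; see \cite{TV}. Such an algebra has no finite-dimensional irreducible representations, as one sees by taking $a$ to be a lift of a rank one projection.

The Cuntz semigroup $\Cu(A)$ is \emph{almost unperforated} if $(k+1)x\leq ky$ implies $x\leq y$. It is \emph{almost divisible} if, given $x'\ll x$ and $k\in\N$, there is $y$ with $ky\leq x$ and $x'\leq(k+1)y$. When both hold, $A$ is \emph{pure}. By \cite[Theorem 3.6]{TV}, the Global Glimm Property holds exactly when, for all $x'\ll x$, there are $y$ and $n\in\N$ with $2y\leq x$ and $x'\leq ny$. In particular, pure C$^*$-algebras have it.

\section{Trivial kernels and unimodularity}\label{sec:transfer}

This section reduces the calculation of both ranks to finding tuples $b$ with $\kappa_X(b)=0$. We will compute in the $^*$-algebra of operators affiliated with the finite von Neumann algebra $N_\tau$, where injective positive operators are invertible. Identities and inequalities in a tracially complete C$^*$-algebra $(\M,X)$ can be checked there, because $\bigoplus_{\tau\in X}\pi_\tau$ is faithful.

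\begin{lemma}\label{lem:divide}
Let $(\M,X)$ be tracially complete, and let $H\in\M_+$ satisfy $\kappa_X(H)=0$. If $x\in\M$ and $x^*x\leq H$, then there is a unique $w\in\M$ with $wH^{1/2}=x$. It is a contraction, and we denote it by $xH^{-1/2}$.
\end{lemma}
\begin{proof}
By Dini's theorem, $\tau(\d(H+\d)^{-1})\to0$ uniformly on $X$ as $\d\downarrow0$. Hence $H^{1/2}(H+\d)^{-1/2}\to1$ in $\|\cdot\|_{2,X}$. We have $\|xg(H)\|_{2,X}\leq\|H^{1/2}g(H)\|_{2,X}$ for every continuous function $g$. So the contractions $x(H+\d)^{-1/2}$ are $\|\cdot\|_{2,X}$-Cauchy, and their limit $w$ satisfies $wH^{1/2}=x$. Uniqueness holds in each $N_\tau$.
\end{proof}

Lemma~\ref{lem:divide} provides polar decompositions, which is all that the stable rank requires. A self-adjoint tuple has to be rescaled on both sides, and we find the scaling by solving a fixed point equation. This is in the spirit of operator scaling (\cite{Gurvits}) and of the iteration in \cite{HRS}.

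\begin{proposition}\label{prop:scaling}
Let $(\M,X)$ be tracially complete, let $b\in\M^n$ satisfy $\kappa_X(b)=0$, and let $\lambda>0$. Then there is $c\in\M^n$ with $\|c-b\|\leq2\lambda$ and $|c|\geq\lambda$. If $b\in\M_{sa}^n$, then $c$ can be chosen in $\M_{sa}^n$.
\end{proposition}
\begin{proof}
For the first statement, put $c_i=b_i|b|^{-1}(|b|+\lambda)$, so that $|c|=|b|+\lambda$.

Now let the $b_i$ be self-adjoint and put $H_0=|b|^2$. For $H\geq H_0$, Lemma~\ref{lem:divide} allows us to define
\begin{equation}
\Phi(H)=H_0+\lambda^2\sum_i(b_iH^{-1/2})(b_iH^{-1/2})^*=H_0+\lambda^2\sum_ib_iH^{-1}b_i.
\end{equation}
This makes sense both in $\M$ and in each $N_\tau$. Define $\Phi_\d$ in the same way, with $(H+\d)^{-1}$ in place of $H^{-1}$. Then $\Phi_\d(H)\leq\Phi(H)\leq H_0+n\lambda^2$, and
\[
\tau(\Phi(H)-\Phi_\d(H))\leq\lambda^2\tau(\d(H+\d)^{-1})\leq\lambda^2\tau(\d(H_0+\d)^{-1}).
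\]
So $\Phi_\d(H)\to\Phi(H)$ in $\|\cdot\|_{2,\tau}$, uniformly in $H$. It follows that $\Phi$ is order reversing and is $\|\cdot\|_{2,\tau}$-continuous on bounded sets. The elements $H_{k+1}=\Phi(H_k)$ of $\M$ therefore satisfy
\begin{equation}\label{eq:sandwich}
H_0\leq H_2\leq H_4\leq\dots\leq H_5\leq H_3\leq H_1.
\end{equation}

Fix $\tau\in X$, and let $H_-\leq H_+$ be the limits in $N_\tau$ of the even and odd terms. Then $\Phi(H_\pm)=H_\mp$. With $z_i=H_+^{-1/2}b_iH_-^{-1/2}$, these two equations read
\[
1=H_-^{-1/2}H_0H_-^{-1/2}+\lambda^2\sum_iz_i^*z_i,\qquad
1=H_+^{-1/2}H_0H_+^{-1/2}+\lambda^2\sum_iz_iz_i^*.
\]
So the two contractions $H_\pm^{-1/2}H_0H_\pm^{-1/2}$ have the same trace. Since
\[
\tau(\Phi(H))=\tau(H_0)+\lambda^2\tau(H^{-1/2}H_0H^{-1/2}),
\]
we obtain $\tau(H_+)=\tau(H_-)$. Thus $\tau(H_{2k+1}-H_{2k})$ decreases to $0$, uniformly on $X$ by Dini's theorem. By \eqref{eq:sandwich}, the sequence $(H_k)$ is $\|\cdot\|_{2,X}$-Cauchy. Its limit $H\in\M$ satisfies $H=\Phi(H)$.

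The element $x_i=\lambda(b_iH^{-1/2})^*$ satisfies $x_i^*x_i\leq H$. So $H^{-1/2}b_iH^{-1/2}$ belongs to $\M$ by Lemma~\ref{lem:divide}. Put $G=(H+\lambda^2)^{1/2}$ and
\[
c_i=GH^{-1/2}b_iH^{-1/2}G\in\M_{sa}.
\]
Then
\[
\sum_ic_i^2=GH^{-1/2}\Big(\sum_ib_i(1+\lambda^2H^{-1})b_i\Big)H^{-1/2}G=G^2\geq\lambda^2.
\]
Finally, $b_i=Dc_iD$ for the positive contraction $D=H^{1/2}G^{-1}$, and so
\[
\|c_i-b_i\|\leq2\|c_i(1-D)\|\leq2\|G(1-D)\|=2\|G-H^{1/2}\|\leq2\lambda.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $A$ be a unital C$^*$-algebra, let $X\subseteq T(A)$ be non-empty, compact and convex, and let $\M=\completion{A}{X}$. Fix $n\in\N$, and let $E(B)$ stand either for $B^n$ throughout or for $B_{sa}^n$ throughout. The following are equivalent:
\begin{enumerate}
\item unimodular tuples are dense in $E(\M)$;
\item unimodular tuples are dense in $E(\M^\omega)$;
\item for each $b\in E(A)$ and $\e>0$, there is $c\in E(A)$ with $\|b-c\|_{2,X}<\e$ and $\kappa_X(c)<\e$;
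\item a generic $b\in E(A)$ satisfies $\kappa_X(b)=0$.
\end{enumerate}
In particular, $\rr(\M)=\rr(\M^\omega)$ and $\sr(\M)=\sr(\M^\omega)$.
\end{theorem}
\begin{proof}
Assume (i) or (ii), and let $b\in E(A)$. There is a unimodular tuple $c\in E(\M^\omega)$ with $\|b-c\|<\e$. Represent it by a bounded sequence $(c^{(k)})$ in $E(A)$. Choose a continuous function $g\geq0$ with $g(0)=1$ and $g(|c|)=0$. Then $\kappa_X(c^{(k)})\leq\|g(|c^{(k)}|)\|_{2,X}$, which tends to $0$ along $\omega$. This proves (iii).

Assume (iii). Given $b\in E(A)$, choose $c$ as in (iii) with tolerance $\e^2$. Let $c_i-b_i=v_i|c_i-b_i|$ be the polar decomposition in $A^{**}$, and put $d_i=v_i(|c_i-b_i|-\e)_+$. Then $d\in E(A)$, and $\rk_\tau(d_i)\leq\e^{-2}\|c_i-b_i\|_{2,\tau}^2<\e^2$ for $\tau\in X$. Hence
\[
\|(c-d)-b\|\leq\e\quad\text{and}\quad\kappa_X(c-d)<(n+1)\e^2.
\]
So each of the open sets $\{\kappa_X<1/k\}$ is dense in $E(A)$, which proves (iv).

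Assume (iv). Then (iii) holds with $\M$ in place of $A$, and hence so does (iv). By Proposition~\ref{prop:scaling}, for each $b\in E(\M)$ and $\lambda>0$ there is $c\in E(\M)$ with $\|c-b\|\leq3\lambda$ and $|c|\geq\lambda$. This gives (i). Applying it to each term of a representing sequence gives (ii).
\end{proof}

\section{Real rank zero}\label{sec:RR0}

We now derive real rank zero from the Global Glimm Property. The first lemma says that a positive element which is small on a closed face is globally small, up to a summand that vanishes on the face.

\begin{lemma}\label{lem:split}
Let $(\M,X)$ be a factorial tracially complete C$^*$-algebra and let $Z$ be a non-empty closed face of $X$. Suppose $a\in\M_{+,1}$ and $\max_{\tau\in Z}\tau(a)<\e$. Then $a=a'+a''$, where $a',a''\in\M_+$ satisfy $\tau(a')=0$ for all $\tau\in Z$ and $\max_{\tau\in X}\tau(a'')<\e$.
\end{lemma}
\begin{proof}
Put $\alpha=\max_{\tau\in Z}\tau(a)$ and let $\d>0$. We first find $f\in\M_{+,1}$ with
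\begin{equation}\label{eq:minimax}
\max_{\tau\in Z}\tau(1-f)<\d\quad\text{and}\quad\max_{\sigma\in X}\sigma(fa)<\alpha+\d.
\end{equation}
For $f\in\M_{+,1}$ and $(\tau,\sigma)\in Z\times X$, let
\[
L(f;\tau,\sigma)=\tfrac{\alpha+\d}{\d}\,\tau(1-f)+\sigma(fa).
\]
Fix $(\tau,\sigma)$, and let $z\in\M^{**}$ be the central support of $\tau$. Every normal tracial state on $z\M^{**}\cong N_\tau$ is a norm limit of tracial states dominated by multiples of $\tau$. It therefore lies in $Z$, which is a closed face of $T(\M)$. Hence $\sigma(za)\leq\alpha$, and Kaplansky's density theorem gives $\inf_fL(f;\tau,\sigma)\leq\alpha$. The function $L$ is affine in $f$, and is continuous and affine on the compact convex set $Z\times X$. By the minimax theorem, a single $f$ satisfies $L(f;\cdot,\cdot)<\alpha+\d$ on $Z\times X$. This gives \eqref{eq:minimax}.

Choose $\d_k>0$ with $\alpha+2\sum_{k\geq0}\d_k<\e$, and put $a_0=a$. Recursively, let $f_k$ be as in \eqref{eq:minimax} for $a_k$ and $\d_k$, and put $a_{k+1}=a_k^{1/2}(1-f_k)a_k^{1/2}$. The sequence $(a_k)$ is decreasing, and $\max_{\tau\in Z}\tau(a_{k+1})<\d_k$. Moreover,
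\[
\sum_{k\geq0}\max_{\sigma\in X}\sigma(a_k-a_{k+1})\leq\alpha+2\sum_{k\geq0}\d_k<\e.
\]
So $(a_k)$ is $\|\cdot\|_{2,X}$-Cauchy. Take $a'$ to be its limit.
\end{proof}

The next step makes the Global Glimm Property uniform near a closed face. What matters is that the constant $C$ is independent of both $a$ and $\gamma$. For the rest of this section, put $\phi(t)=\min(8t,1)$.

\begin{proposition}\label{prop:uniform}
Let $(\M,X)$ be a factorial tracially complete C$^*$-algebra with the Global Glimm Property, and let $Z$ be a non-empty closed face of $X$. There are $C\in\N$ and $\eta>0$ with the following property. For each $\gamma>0$, there are $\beta>0$ and an open neighbourhood $V$ of $Z$ in $X$ such that, whenever $a\in\M_{+,1}$ satisfies
\[
\max_{\tau\in X}\tau(a)<\eta\quad\text{and}\quad\max_{\tau\in Z}\tau(a)<\beta,
\]
there is $h\in\M_{+,1}$ such that, for all $\tau\in V$,
\begin{align}
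2\,\rk_\tau(h)&\leq\tau(\phi(a))+\gamma,\label{eq:U1}\\
\tau(a)&\leq\tfrac14\tau(\phi(a))+C\tau(ha)+\gamma.\label{eq:U2}
\end{align}
\end{proposition}
\begin{proof}
The set $\mathcal B=\{c\in\M_{+,1}:\tau(c)=0\text{ for all }\tau\in Z\}$ is complete for $\|\cdot\|_{2,X}$. For $C\in\N$, let $\mathcal B_C$ consist of those $c\in\mathcal B$ for which some $h\in\M_{+,1}$ satisfies
\begin{equation}\label{eq:BC}
2\,\rk_\tau(h)\leq\tau(\phi(c))\quad\text{and}\quad\tau(c)\leq\tfrac14\tau(\phi(c))+C\tau(hc)\qquad(\tau\in X).
\end{equation}

We check that these sets cover $\mathcal B$. Given $c\in\mathcal B$, choose a square-zero contraction $x\in\her((c-\frac18)_+)$ whose closed ideal contains $(c-\frac3{16})_+$, and put $h=x^*x$. The supports of $x^*x$ and $xx^*$ are orthogonal and equivalent, and they lie under $\chi_{(1/8,1]}(c)\leq\phi(c)$. This gives the first inequality in \eqref{eq:BC}, and also $\tau(h)\leq8\tau(hc)$. The element $(c-\frac14)_+$ belongs to the Pedersen ideal of the closed ideal generated by $h$, and hence to the algebraic ideal generated by $h$. So there is $C\in\N$ with $\tau((c-\frac14)_+)\leq C\tau(hc)$ for all $\tau\in X$. As $t\leq\frac14\phi(t)+(t-\frac14)_+$, we have $c\in\mathcal B_C$.

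By the Baire category theorem, there are $C\in\N$, $c_0\in\mathcal B$ and $\eta>0$ such that the closure of $\mathcal B_C$ contains every $c\in\mathcal B$ with $\|c-c_0\|_{2,X}^2<\eta$. Given $\gamma>0$, put
\[
s=\frac{\gamma}{5(C+8)},\qquad\beta=s^2,\qquad V=\{\tau\in X:\|c_0\|_{2,\tau}<s\}.
\]
Let $a$ be as in the statement. Lemma~\ref{lem:split} gives $a'\in\mathcal B$ with $a'\leq a$ and $\|a-a'\|_{2,X}<s$. The element
\[
c=c_0+(1-c_0)^{1/2}a'(1-c_0)^{1/2}
\]
lies in $\mathcal B$ and satisfies $\|c-c_0\|_{2,X}^2<\eta$. Since $0\leq1-(1-c_0)^{1/2}\leq c_0$, we also have $\|c-a'\|_{2,\tau}<3s$ for $\tau\in V$.

Choose $c'\in\mathcal B_C$ with $\|c'-c\|_{2,X}<s$, and let $h$ satisfy \eqref{eq:BC} for $c'$. For $\tau\in V$ we have $\|c'-a\|_{2,\tau}<5s$. Replacing $c'$ by $a$ in the two inequalities \eqref{eq:BC} therefore costs at most $40s$ and $5(C+3)s$, respectively. Both are at most $\gamma$.
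\end{proof}

We come to the main argument. Its first step is needed because $X$ may be non-metrisable.

\begin{theorem}\label{thm:RR0}
A tracially complete C$^*$-algebra $(\M,X)$ with the Global Glimm Property has real rank zero.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:face}, we may assume that $(\M,X)$ is factorial. Let $b_0\in\M_{sa}$. By Theorem~\ref{thm:transfer}, it suffices to find $b\in\M_{sa}$ arbitrarily close to $b_0$ with $\kappa_X(b)=0$.

\emph{Step 1: the choice of $b$.}
For a countable set $D\subseteq\M_{sa}$, let $\mathcal U(D)$ be the countable family of non-empty finite intersections of sets of the form $\{\tau\in X:r\leq\tau(x)\leq r'\}$, where $x\in D$ and $r,r'\in\mathbb Q$. For such a set $U$, let $G_U$ be the set of points at which $\kappa_U\colon\M_{sa}\to[0,1]$ is continuous. It is a dense $G_\delta$ subset of $\M_{sa}$.

Choose a countable set $D_1\subseteq\M_{sa}$, containing $1$ and $b_0$, such that $C^*(D_1)$ has no non-zero finite-dimensional representations. Recursively, choose countable sets $D_n\subseteq D_{n+1}\subseteq\M_{sa}$ such that $C^*(D_n)_{sa}$ is contained in the norm closure of
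\[
D_{n+1}\cap\bigcap_{U\in\mathcal U(D_n)}G_U.
\]
Put $D=\bigcup_nD_n$ and $A=C^*(D)$. For each $U\in\mathcal U(D)$, the set $D\cap G_U$ is dense in $A_{sa}$. By the Baire category theorem in $A_{sa}$, there is $b\in A_{sa}$, as close to $b_0$ as we wish, with
\begin{equation}\label{eq:generic}
b\in G_U\quad\text{for all }U\in\mathcal U(D).
\end{equation}
Suppose, for a contradiction, that $\kappa=\kappa_X(b)>0$.

\emph{Step 2: a face and a small piece of the kernel.}
Choose an extreme point $\sigma$ of $\{\tau|_A:\tau\in X\}$ with $\nu_\sigma(b)=\kappa$. Then $Z=\{\tau\in X:\tau|_A=\sigma\}$ is a non-empty closed face of $X$. Let $C$ and $\eta$ be given by Proposition~\ref{prop:uniform}. Fix $0<\mu<\min(\kappa,\eta)$ and put
\begin{equation}\label{eq:gamma}
\gamma=\frac{\mu}{12C+24}.
\end{equation}
Let $\beta$ and $V$ correspond to this $\gamma$.

Choose $\rho>0$ such that $Q=\chi_{[-\rho,\rho]}(b)$ satisfies $\sigma(Q)<\kappa+\gamma$. As $\pi_\sigma(A)''$ is type II$_1$, the kernel projection of $\pi_\sigma(b)$ has a subprojection of trace $\mu$. Approximate it in $\|\cdot\|_{2,\sigma}$ by an element of $A_{+,1}$, and multiply on both sides by $(1-|b|/\rho)_+$. This gives $e_0\in A_{+,1}$ with
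\[
e_0\leq Q,\qquad\mu-\gamma<\sigma(e_0)<\eta,\qquad\sigma(\phi(e_0))<\mu+\gamma.
\]
By Lemma~\ref{lem:split}, there is $e\in\M$ with $0\leq e\leq e_0$ and $\max_{\tau\in X}\tau(e)<\eta$, such that $\tau(e)=\sigma(e_0)$ for $\tau\in Z$.

The members of $\mathcal U(D)$ containing $Z$ form a downward directed family of compact sets with intersection $Z$. So there is $U\in\mathcal U(D)$ with $Z\subseteq U\subseteq V$ and
\begin{equation}\label{eq:onU}
\tau(Q)<\kappa+\gamma,\qquad\tau(e)>\mu-\gamma,\qquad\tau(\phi(e_0))<\mu+\gamma\qquad(\tau\in U).
\end{equation}

\emph{Step 3: the perturbation.}
Let $0<\e<\rho/2$. Choose $t\in(0,\e)$ with $\nu_\sigma(b-t)=0$. Then choose $0<\d<\e\gamma^2$ so small that $g=(1-|b-t|/\d)_+$ satisfies $\sigma(g)<\beta$. Put $a=geg$. Then $\tau(a)\leq\min(\tau(e),\tau(g))$ for every $\tau\in X$. So Proposition~\ref{prop:uniform} gives $h\in\M_{+,1}$ satisfying \eqref{eq:U1} and \eqref{eq:U2} on $U$. Put
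\[
y=a^{1/2}ha^{1/2}\quad\text{and}\quad b'=b-t-\e y.
\]
Then $\|b'-b\|<2\e$ and $y\leq a\leq g^2\leq Q$. We claim that $\kappa_U(b')\leq\kappa-\gamma$. Since $\kappa_U(b)=\kappa$ and $\e$ is arbitrarily small, this will contradict \eqref{eq:generic}.

Suppose that $\nu_\tau(b')>\kappa-\gamma$ for some $\tau\in U$. Let $P\in\pi_\tau(\M)''$ be the kernel projection of $b'$. The element $b'$ commutes with $Q$. On the range of $1-Q$ it agrees with $b-t$, which is injective there. Hence
\begin{equation}\label{eq:PQ}
P\leq Q\quad\text{and}\quad\tau(Q-P)<2\gamma.
\end{equation}

We first bound $\tau(a)$ from above. Since $y\leq g^2$, we have $\|y(b-t)\|\leq\d$. As $(b-t)P=\e yP$, it follows that $\e\|yP\|^2=\|Py(b-t)P\|\leq\d$, and so $\|yP\|\leq\gamma$. By \eqref{eq:PQ},
\[
\tau(ha)=\tau(y)=\tau(yP)+\tau(y(Q-P))<3\gamma.
\]
Also $\tau(\phi(a))=\tau(\phi(e^{1/2}g^2e^{1/2}))\leq\tau(\phi(e_0))<\mu+\gamma$. So \eqref{eq:U2} gives
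\begin{equation}\label{eq:upper}
\tau(a)<\tfrac14\mu+(3C+2)\gamma.
\end{equation}

For a lower bound, let $K$ be the infimum of $P$ and the kernel projection of $y$. By \eqref{eq:U1}, we have $\tau(P-K)\leq\rk_\tau(y)\leq\rk_\tau(h)<\frac12\mu+\gamma$. Moreover $(b-t)K=0$, so $K\leq g^2$. Using $e\leq Q$, \eqref{eq:onU} and \eqref{eq:PQ}, we obtain
\begin{equation}\label{eq:lower}
\tau(a)=\tau(eg^2)\geq\tau(eK)\geq\tau(e)-\tau(Q-K)>\tfrac12\mu-4\gamma.
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} give $\mu<(12C+24)\gamma$, contrary to \eqref{eq:gamma}. This proves the claim, and with it the theorem.
\end{proof}

\section{Stable rank one and the higher ranks}\label{sec:SR}

The following general position result underlies Theorems~\ref{thm:B} and~\ref{thm:C}. When the real rank is finite, it says that a generic element has a small kernel at every trace that gives little weight to low-dimensional representations. We include rectangular corners for later use in comparing projections.

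\begin{proposition}\label{prop:position}
Let $A$ be a unital C$^*$-algebra of finite real rank, and let $X$ be a non-empty closed face of $T(A)$. Let either $E=A_{sa}$ and $p=q=1$, or $E=qAp$ for projections $p,q\in A$ with $\tau(p)\leq\tau(q)$ for all $\tau\in X$. For each $\theta>0$ there is $k\in\N$ such that, for every positive contraction $j\in I_k$, a generic $b\in E$ satisfies
\begin{equation}
\tau(p)-\rk_\tau(b)<\theta+\tau(1-j)\qquad(\tau\in X).
\end{equation}
\end{proposition}
\begin{proof}
Choose integers $m>\rr(A)$ and $s\geq2/\theta$, and put $l=2s$ and $k=slm$. Given $j$, consider the upper semicontinuous functions
\[
\Psi(b,\tau)=\tau(p)-\rk_\tau(b)-\tau(1-j),\qquad\Psi(b)=\max_{\tau\in X}\Psi(b,\tau).
\]
Let $b\in E$ be a point of continuity of the latter, and suppose that $\Psi(b)\geq\theta$.

We claim that for each $\sigma\in X$ there are a compact neighbourhood $U$ of $\sigma$ in $X$, an open neighbourhood $W$ of $b$ in $E$, and $c>0$ such that the open set
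\begin{equation}\label{eq:dense}
\{b''\in W:\Psi(b'',\tau)<\Psi(b)-c\text{ for all }\tau\in U\}
\end{equation}
is dense in $W$. Given the claim, cover $X$ by finitely many of the sets $U$. The intersection of the corresponding sets \eqref{eq:dense} is dense in a neighbourhood of $b$, which contradicts continuity at $b$.

If $\Psi(b,\sigma)<\Psi(b)$, the claim follows from upper semicontinuity. So assume that $\Psi(b,\sigma)=\Psi(b)$, and put $c=1/(24klm)$.

\emph{Step 1: the fibre at $\sigma$.}
In $N=N_\sigma$, put $P=p\chi_{\{0\}}(|b|)$ and $P'=q\chi_{\{0\}}(|b^*|)$. The maximisers of $\Psi(b,\cdot)$ in $X$ form a face of $T(A)$. So for every non-zero central projection $z\in N$, the trace $\sigma_z=\sigma(z\,\cdot)/\sigma(z)$ is again a maximiser, and
\[
1\geq\sigma_z(P')\geq\sigma_z(P)\geq\theta+\sigma_z(1-j).
\]
It follows that $P$ and $P'$ have centre-valued trace at least $\theta$. It also follows that $zj\neq0$, so $N$ has no summand of type I$_n$ with $n\leq k$. Hence, for each integer $1\leq r\leq k$, there is a projection in $N$ with centre-valued trace between $1/(2r)$ and $1/r$.

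Since $lm/k=1/s\leq\theta/2$, we can choose mutually orthogonal equivalent projections $p_{i,t}\leq P$, for $1\leq i\leq l$ and $1\leq t\leq m$, with centre-valued trace between $1/(2k)$ and $1/k$. We can also choose a projection $p_0\leq P'$ with centre-valued trace between $1/l$ and $1/s$. When $E=A_{sa}$ we have $P=P'$, and we take $p_0$ orthogonal to all the $p_{i,t}$. By comparison in $M_l(N)$, there are $\bar y_1,\dots,\bar y_l\in p_0N$ with $\sum_i\bar y_i^*\bar y_i=1$.

\emph{Step 2: lifting.}
For $b'\in E$ and $\rho>0$, put
\[
Q=p\chi_{[0,2\rho]}(|b'|),\qquad Q'=q\chi_{[0,2\rho]}(|b'^*|).
\]
Fix $\rho$ so small that
\begin{equation}\label{eq:Qsmall}
\tau(Q)-\tau(1-j)<\Psi(b)+c
\end{equation}
holds at $(b',\tau)=(b,\sigma)$. By upper semicontinuity, it then holds on some neighbourhood $W\times U$ of $(b,\sigma)$.

Let $B=\her(p(\rho-|b|)_+)$ and $B'=\her(q(\rho-|b^*|)_+)$. Their weak closures in $N$ contain $PNP$ and $P'NP'$, respectively. Cones over finite-dimensional C$^*$-algebras are projective (\cite{Loring}). Together with Kaplansky's density theorem, this shows that every $^*$-homomorphism from a finite-dimensional C$^*$-algebra into $PNP$ is a pointwise $\|\cdot\|_{2,\sigma}$-limit of completely positive contractive order zero maps into $B$.

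Apply this to a copy of $M_{lm}$ with diagonal $(p_{i,t})$, and let $x_{i,t}\in B$ be the images of the matrix units in the first column. Approximate $p_0$ by a positive contraction in $B'$. When $E=A_{sa}$, do these two things together, using $M_{lm}\oplus\C p_0$. Multiplying the approximation to $p_0$ by approximations to the $\bar y_i$ gives elements $y_i\in B'A$. We obtain
\[
x_{i,t}^*x_{i',t'}=\d_{i,i'}\d_{t,t'}e',\qquad\sum_iy_i^*y_i=f',
\]
where $e'\in A_{+,1}$, and $\|e'-p_{1,1}\|_{2,\sigma}$ and $\|f'-1\|_{2,\sigma}$ are as small as we wish. When $E=A_{sa}$, we also have $y_{i'}^*x_{i,t}=0$.

Multiply each $x_{i,t}$ on the right by $\max(e',\frac12)^{-1/2}$, and each $y_i$ on the right by $\max(f',\frac12)^{-1/2}$. With $e=\min(2e',1)$ and $f=\min(2f',1)$, we now have
\begin{equation}\label{eq:relations}
x_{i,t}^*x_{i',t'}=\d_{i,i'}\d_{t,t'}e,\qquad\sum_iy_i^*y_i=f,\qquad y_{i'}^*x_{i,t}=0\ \text{ if }E=A_{sa}.
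\end{equation}
Put $e_0=\chi_{\{1\}}(e)$. Then $\tau(e_0)\geq\tau((2e'-1)_+)$ and $\rk_\tau(1-f)\leq4\|1-f'\|_{2,\tau}^2$, and these bounds are continuous in $\tau$. So, with good enough approximations and after shrinking $U$,
\begin{equation}\label{eq:ef}
\tau(e_0)>\frac1{3k}\quad\text{and}\quad\rk_\tau(1-f)<\frac1{12km}\qquad(\tau\in U).
\end{equation}

\emph{Step 3: moving to a nearby element.}
Let $g\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\rho]$ and to $0$ on $[2\rho,\infty)$. Shrink $W$ so that $\|g(|b'|)-g(|b|)\|<\frac12$ and $\|g(|b'^*|)-g(|b^*|)\|<\frac12$ for all $b'\in W$.

Fix $b'\in W$. By \cite[Lemma 2.2]{KR}, there is $r\in A$ with $r^*pg(|b'|)r=(pg(|b|)-\frac12)_+$. Then $v=(2pg(|b'|))^{1/2}r$ satisfies $Qv=v$, and $v^*v$ acts as a unit on $B$. Likewise there is $v'\in A$ with $Q'v'=v'$ such that $v'^*v'$ acts as a unit on $B'$. When $E=A_{sa}$, take $v'=v$. Replace $x_{i,t}$ by $vx_{i,t}$ and $y_i$ by $v'y_i$. The relations \eqref{eq:relations} are unchanged, and now $Qx_{i,t}=x_{i,t}$ and $Q'y_i=y_i$.

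\emph{Step 4: the perturbation.}
For $a\in A$, put $\Theta_t(a)=\sum_iy_i^*ax_{i,t}$, and let $a_t=\Theta_t(b')$. As $\rr(A)<m$, there are arbitrarily small $h_1,\dots,h_m\in A_{sa}$ such that $(a_t+a_t^*+h_t)_{t=1}^m$ is unimodular. Put
\[
w=\sum_{i,t}y_i(1-\tfrac12e)h_tx_{i,t}^*.
\]
Let $b''=b'+w+w^*$ if $E=A_{sa}$, and $b''=b'+w$ otherwise. Then $b''\in E$ is arbitrarily close to $b'$. By \eqref{eq:relations},
\[
\Theta_t(b'')=a_t+f(1-\tfrac12e)h_te.
\]

Fix $\tau\in U$ and put $u_t=a_t+(1-\frac12e)h_te$. Then
\[
u_t+u_t^*=a_t+a_t^*+h_t-(1-e)h_t(1-e),
\]
so $(u_t+u_t^*)e_0=(a_t+a_t^*+h_t)e_0$. Unimodularity gives $\tau(e_0)\leq2\sum_t\rk_\tau(u_t)$. By \eqref{eq:ef}, some $t$ satisfies $\rk_\tau(u_t)>1/(6km)$. For this $t$,
\[
l\cdot\rk_\tau(Q'b''Q)\geq\rk_\tau(\Theta_t(b''))\geq\rk_\tau(u_t)-\rk_\tau(1-f)>\frac1{12km}.
\]
That is, $\rk_\tau(Q'b''Q)>2c$.

Finally, $b''=b'(p-Q)+Q'b''Q$, and the two summands have orthogonal left supports and orthogonal right supports. Hence $\rk_\tau(b'')=\tau(p-Q)+\rk_\tau(Q'b''Q)$. By \eqref{eq:Qsmall},
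\[
\Psi(b'',\tau)=\tau(Q)-\tau(1-j)-\rk_\tau(Q'b''Q)<\Psi(b)-c.
\]
So the set \eqref{eq:dense} is dense in $W$, as claimed.
\end{proof}

In type II$_1$, the term $\tau(1-j)$ can be made uniformly small.

\begin{corollary}\label{cor:II1}
Let $(\M,X)$ be a type II$_1$ tracially complete C$^*$-algebra of finite real rank. Then $\M$ has real rank zero and stable rank one. If $(\M,X)$ is also factorial, and $p,q\in M_n(\M)$ are projections with $\tau(p)\leq\tau(q)$ for all $\tau\in X$, then $p$ is equivalent to a subprojection of $q$.
\end{corollary}
\begin{proof}
For each $k$, an increasing approximate unit of $I_k$ converges to $1$ in $N_\tau$ for every $\tau\in X$. Given $\theta>0$, Dini's theorem therefore gives a positive contraction $j\in I_k$ with $\tau(1-j)<\theta$ on $X$. Apply Proposition~\ref{prop:position} to the face $T(\M)$ and a sequence of values of $\theta$ tending to $0$. We find that $\kappa_X(b)=0$ for generic $b\in\M_{sa}$ and for generic $b\in\M$. The first statement follows from Theorem~\ref{thm:transfer}.

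For the second, note that $M_n(\M)$ also has real rank zero (\cite[Theorem 2.10]{BP91}), so we may take $n=1$. The same argument, applied to the face $X$, gives $b\in q\M p$ with $\rk_\tau(b)=\tau(p)$ for all $\tau\in X$. Then $H=b^*b+1-p$ satisfies $\kappa_X(H)=0$. The element $v=bH^{-1/2}$ of Lemma~\ref{lem:divide} satisfies $v^*v=p$ and $vv^*\leq q$.
\end{proof}

In general, we combine Proposition~\ref{prop:position} with general position in the subhomogeneous quotients. The argument is a tracial relative of the countable sum theorem of Brown and Pedersen (\cite[Theorem 2.12]{BP09}).

\begin{theorem}[Theorem~\ref{thm:C}]\label{thm:completion}
Let $A$ be a unital C$^*$-algebra and let $X$ be a non-empty closed face of $T(A)$. Suppose that $A$ has finite real or stable rank, or that $\partial_eX$ is a countable union of finite-dimensional compact sets. Then $\rr(\completion{A}{X})=R(X)$ and $\sr(\completion{A}{X})=S(X)$.
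\end{theorem}
\begin{proof}
The lower bounds follow from Lemma~\ref{lem:subhom}. For each upper bound, we may assume that the right-hand side is finite. Let $E$ be $A_{sa}^{R(X)+1}$ or $A^{S(X)}$ accordingly. By Theorem~\ref{thm:transfer}, we need to show that $\kappa_X(b)=0$ for generic $b\in E$.

\emph{Case 1: $A$ has finite real or stable rank.} Then $\rr(A)<\infty$. Quotient maps are open, so by Lemma~\ref{lem:subhom} a generic $b\in E$ is unimodular in every $A_k$. A generic $b$ is also a point of continuity of $\kappa_X$. Fix $b$ with both properties, and suppose that $\kappa=\kappa_X(b)>0$. The set $Z=\{\tau\in X:\nu_\tau(b)=\kappa\}$ is a closed face of $T(A)$, and it is disjoint from every $\partial_nX$.

Let $\theta=\kappa/4$. Take $k$ from Proposition~\ref{prop:position}, applied to $A_{sa}$ or $A$ as appropriate. For $\tau\in\partial_eZ$, the algebra $N_\tau$ is a II$_1$ factor, so $\|\tau|_{I_k}\|=1$. The function $\tau\mapsto\|\tau|_{I_k}\|$ is affine and lower semicontinuous, so it equals $1$ on all of $Z$. Dini's theorem gives a positive contraction $j\in I_k$ with $\tau(1-j)<\theta$ on $Z$.

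The compact set $Y=\{\tau\in X:\tau(1-j)\geq\theta\}$ is disjoint from $Z$. So there is $\kappa'<\kappa$ such that $\nu_\tau(b')<\kappa'$ for all $\tau\in Y$ and all $b'$ near $b$. By Proposition~\ref{prop:position}, an arbitrarily small perturbation of the first entry of $b$ produces $b'$ with
\[
\nu_\tau(b')\leq\nu_\tau(b_1')<2\theta=\kappa/2\qquad(\tau\in X\setminus Y).
\]
Then $\kappa_X(b')\leq\max(\kappa',\kappa/2)$, contradicting continuity at $b$.

\emph{Case 2: $\partial_eX$ is a countable union of finite-dimensional compact sets.} Let $K\subseteq\partial_eX$ be non-empty and compact, with $d=\dim K<\infty$. Since $T(A)$ is a Choquet simplex, the closed convex hull $Z$ of $K$ is a closed face with $\partial_eZ=K$. By Ozawa's theorem (\cite{Oz13}, in the form \cite[Theorem 3.37]{TC}), $\mathcal N=\completion{A}{Z}$ is a W$^*$-bundle over $K$. In particular, it contains a central copy of $C(K)$ with $\pi_\tau(f)=f(\tau)1$ for $\tau\in K$.

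We show that $\rr(\mathcal N)\leq d$. Let $b_0,\dots,b_d\in\mathcal N_{sa}$ and $\e>0$. For each $\sigma\in K$, choose $\lambda\in(0,\e)$ with $\nu_\sigma(b_i-\lambda)=0$ for all $i$. Then $\nu_\tau(b_i-\lambda)<\e$ for all $i$ and all $\tau$ in a neighbourhood of $\sigma$. Refine these neighbourhoods to a finite closed cover of $K$ that splits into $d+1$ families, each consisting of pairwise disjoint sets. By Tietze's theorem, there is a continuous function $f_i\colon K\to[0,\e)$ taking the relevant value $\lambda$ on each set of the $i$th family. The tuple $c=(b_i-f_i)_{i=0}^d$ satisfies $\kappa_Z(c)=\kappa_K(c)<\e$. So $\rr(\mathcal N)\leq d$ by Theorem~\ref{thm:transfer}.

Case 1, applied to $(\mathcal N,Z)$, now gives $\rr(\mathcal N)=R(Z)\leq R(X)$ and $\sr(\mathcal N)=S(Z)\leq S(X)$. By Theorem~\ref{thm:transfer}, a generic $b\in E$ satisfies $\kappa_Z(b)=0$. Countably many such sets $K$ cover $\partial_eX$. So a generic $b\in E$ satisfies $\nu_\tau(b)=0$ for all $\tau\in\partial_eX$, and hence $\kappa_X(b)=0$.
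\end{proof}

\begin{theorem}[Theorem~\ref{thm:B}]
Let $(\M,X)$ be a tracially complete C$^*$-algebra with finite real rank or finite stable rank. Then $\rr(\M)=R(T(\M))$ and $\sr(\M)=S(T(\M))$. The pairs $(r,s)=(\rr(\M),\sr(\M))$ arising in this way are exactly the pairs of integers with $0\leq s-1\leq r\leq2s-1$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:completion} with $A=\M$ and the face $T(\M)$. As $\kappa_X\leq\kappa_{T(\M)}$, condition (iv) of Theorem~\ref{thm:transfer} passes from $T(\M)$ to $X$. Since $\completion{\M}{X}=\M$, we obtain $\rr(\M)\leq R(T(\M))$ and $\sr(\M)\leq S(T(\M))$. The reverse inequalities hold because the algebras $A_k$ of Lemma~\ref{lem:subhom} are quotients of $\M$.

If $r=\rr(\M)$, then $d_n\leq r(2n-1)$ for all $n$, and so $\sr(\M)\leq r+1$. The inequality $r\leq2s-1$ holds for all C$^*$-algebras. Conversely, if $0\leq s-1\leq r\leq2s-1$, then
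\[
C([0,1]^r)\oplus C([0,1]^{(s-1)(2s-1)},M_s)
\]
is tracially complete with respect to all its traces. By Brown's theorem, it has real rank $r$ and stable rank $s$.
\end{proof}

\section{Applications}\label{sec:applications}

We now classify projections, which gives Theorem~\ref{thm:D} and the remaining implication in Theorem~\ref{thm:A}. Comparison was established in Corollary~\ref{cor:II1}, so the missing ingredient is divisibility. The use of decompositions $2x+3y$ below follows Perera and R{\o}rdam (\cite[Section 5]{PR}).

\begin{lemma}\label{lem:halve}
Let $(\M,X)$ be a type II$_1$ tracially complete C$^*$-algebra of real rank zero. Then every projection $p\in M_n(\M)$ is a sum of two orthogonal equivalent projections.
\end{lemma}
\begin{proof}
We may assume that $n=1$ and $p\neq0$. Let $I$ be the closed ideal of $D=p\M p$ generated by the projections $e\in D$ with $2[e]\leq[p]$. Let $q\in D$ be a projection and let $z\in(p-q)Dq$. Each projection in $\her(z^*z)$ is equivalent to one in the orthogonal subalgebra $\her(zz^*)$, and so belongs to $I$. By real rank zero, $z\in I$. Since projections span a dense subspace of $D$, the quotient $D/I$ is commutative.

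Put $\e=\frac16\max_{\tau\in X}\tau(p)$. For $\tau\in X$, the algebra $pN_\tau p$ has no abelian summand. So Dini's theorem and real rank zero give a projection $p'\in I$ with $\tau(p-p')<\e$ on $X$. In $V(\M)$, we have $[p']\leq e_1+\dots+e_m$ for some classes $e_i$ with $2e_i\leq[p]$. Recall that $V(\M)$ has the Riesz refinement property (\cite[Lemma 2.3]{AP}).

We first find $x\in V(\M)$ such that $2x\leq[p]$ and every $e_i$ is dominated by a multiple of $x$. Start with $x=0$ and treat the $e_i$ in turn. Write $[p]=2x+w$. By refinement, $e_i=a+b=a'+b'$ with $a,a'\leq2x$ and $b+b'\leq w$. Further, $b=b_1+b_2$ with $b_1\leq a'$ and $b_2\leq b'$. Then $2b_2\leq w$ and $e_i\leq4x+b_2$, and we replace $x$ by $x+b_2$.

With the final $x$, write $[p]=2x+w$ and $[p']=a+b$, where $a\leq2x$ and $b\leq w$. As $b$ is dominated by a multiple of $x$, it is a finite sum of classes dominated by $x$. We add these to $2x$ one at a time, keeping the total in the form $2x'+3y'$ with $x\leq x'+y'$. This is possible because a class dominated by $x'+y'$ has the form $c+d$, where $x'=c+x''$ and $y'=d+y''$, and
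\[
2x'+3y'+c+d=2(x''+2d)+3(y''+c).
\]
We arrive at $[p']\leq2x+b=2x'+3y'\leq[p]$.

Thus $p$ dominates two orthogonal projections of class $x'+y'$. The remainder $p_1$ satisfies $\tau(p_1)\leq\tau(p)-\frac23\tau(p')\leq\frac13\tau(p)+\e$, and so $\max_X\tau(p_1)\leq\frac12\max_X\tau(p)$. Repeat the construction with $p_1$, and so on. The partial isometries obtained at the successive stages lie in orthogonal corners, and their sum converges in $\|\cdot\|_{2,X}$. The limit is a partial isometry $v$ with $v^*v+vv^*=p$.
\end{proof}

Once $V(\M)$ is known, the statements about traces and the Cuntz semigroup follow by the arguments of \cite[Section 4]{ET}, which we recall briefly.

\begin{theorem}[Theorem~\ref{thm:D}]\label{thm:structure}
Let $(\M,X)$ be a type II$_1$ factorial tracially complete C$^*$-algebra of real rank zero. Then evaluation on $X$ is an order isomorphism $V(\M)\cong\Aff(X,\R_0^+)$, every tracial state on $\M$ lies in $X$, and $\M$ is pure.
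\end{theorem}
\begin{proof}
For a self-adjoint matrix $a$ over $\M$, write $\hat a(\tau)=\tau(a)$, using unnormalised traces. By Corollary~\ref{cor:II1}, $[p]\leq[q]$ if and only if $\hat p\leq\hat q$. As $\|\cdot\|_{2,X}$ is a norm, it follows that $[p]\mapsto\hat p$ is injective.

Let $G\subseteq\Aff(X,\R)$ be the group generated by the functions $\hat p$. By comparison, every non-negative element of $G$ has the form $\hat p$. By Lemma~\ref{lem:halve}, the uniform closure of $G$ is a real vector space. By real rank zero, it contains $\hat a$ for all $a\in\M_{sa}$, so it is all of $\Aff(X,\R)$. Given $f\in\Aff(X,\R_0^+)$, we can therefore choose projections $p_n$ with
\[
f+2^{-n-1}\leq\hat p_n\leq f+2^{-n}.
\]
By comparison, we may arrange that $p_1\geq p_2\geq\cdots$. This sequence is $\|\cdot\|_{2,X}$-Cauchy, and its limit is a projection $p$ with $\hat p=f$.

A trace $\tau\in T(\M)$ now induces a state on $\Aff(X,\R)$, which is evaluation at some $\tau_0\in X$. The traces $\tau$ and $\tau_0$ agree on projections, so they are equal by real rank zero.

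Finally, real rank zero implies that each element of $\Cu(\M)$ is the supremum of an increasing sequence of classes of projections. These classes are compact, and they are ordered as in $V(\M)$. Suppose $(k+1)x\leq ky$ and $[p]\leq x$. Then $(k+1)\hat p\leq k\hat q$ for some $[q]\leq y$, so $[p]\leq y$. Hence $x\leq y$. If $x'\ll x$, then $x'\leq[p]\leq x$ for some projection $p$, and $[p]$ is divisible by every $k\in\N$. So $\M$ is pure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i)$\Rightarrow$(ii): The algebra $\M$ has no finite-dimensional irreducible representations, so $(\M,X)$ is type II$_1$. It has real rank zero by Theorem~\ref{thm:RR0}.

(ii)$\Rightarrow$(iii): Finite stable rank implies finite real rank, so Corollary~\ref{cor:II1} applies.

(iii)$\Rightarrow$(iv): By Lemma~\ref{lem:halve}, $\M$ contains $M_{2^n}$ unitally for every $n$, and so has no non-zero finite-dimensional representations. The factorial pair $(\M,F)$ of Lemma~\ref{lem:face} is therefore type II$_1$, and Theorem~\ref{thm:structure} shows that $\M$ is pure.

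(iv)$\Rightarrow$(i): This holds for all C$^*$-algebras; see Section~\ref{subsec:GGP}.
\end{proof}

Our last example shows that the infinite alternative in Theorem~\ref{thm:B} occurs even when there are no finite-dimensional representations.

\begin{example}\label{ex:infinite}
Let $A$ be the full unital free product of the CAR algebra $M_{2^\infty}$ with $C([-1,1])$, and let $b$ be the canonical self-adjoint generator of the second factor. Put $X=T(A)$. Then $\M=\completion{A}{X}$ is factorial and contains $M_{2^\infty}$ unitally.

Suppose that one of its ranks is finite. By Corollary~\ref{cor:II1} and Theorem~\ref{thm:transfer}, there is $b'\in A_{sa}$ with $\|b-b'\|<1$ and $\kappa_X(b')<1$. Both conditions are open, so we may take $b'$ in the $^*$-algebra generated by $b$ and some $M_{2^n}\subseteq M_{2^\infty}$. For a self-adjoint contraction $y\in M_{2^n}$, let $\pi_y\colon A\to M_{2^\infty}$ be the $^*$-homomorphism that fixes $M_{2^\infty}$ and sends $b$ to $y$. Then $y\mapsto\pi_y(b-b')$ is a continuous self-map of the unit ball of $(M_{2^n})_{sa}$. By Brouwer's theorem, it has a fixed point $y$. This means that $\pi_y(b')=0$, so $\nu_\tau(b')=1$ for $\tau=\mathrm{tr}\circ\pi_y$, which is a contradiction. Hence $\rr(\M)=\sr(\M)=\infty$.
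\end{example}

\end{document}
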